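# Arbitrary non-classical steady states of a mechanical resonator at arbitrarily weak single-photon coupling in three-mode optomechanical systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We propose a scheme that holds a mechanical resonator (MR) in any chosen pure state by radiation pressure alone. Two linearly coupled, lossy cavities act on the MR with the same strength $g$, and one of them is driven by coherent pulses. Working with the complete master equation, we prove that a suitable periodic drive gives a unique, globally attracting periodic steady state. Its fidelity with the target exceeds $1-\delta$ during a fraction $1-\delta$ of the period, for any prescribed $\delta$. A large single-photon cooperativity suffices, however small $g$ is compared with the cavity linewidth and however poorly the sidebands are resolved. The targets include all Fock states, so the Wigner function can approach its lowest possible value. The price is a drive of very high power and bandwidth.

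## I. Introduction

Non-classical states of a mechanical resonator (MR) are a central goal of cavity optomechanics [1]. The linearized interaction preserves Gaussian states, so a negative Wigner function (WF) requires a nonlinearity. It can be supplied by an anharmonic resonator [2], a quadratic coupling [3], a two-level system [4] or photon detection [5].

Radiation pressure is itself nonlinear, but its single-photon strength $g$ is usually far below the cavity linewidth $\kappa$. Huang *et al.* [6] used it in a three-mode system to damp one phonon transition selectively. With $g\approx7\kappa$ they obtained a non-Gaussian, sub-Poissonian steady state whose WF is positive. Steady Fock states have been proposed for single-photon strong coupling [7,8], and cavity designs continue to aim at that regime [9]. Cat states can be produced by two-phonon cooling, but their negativity dies off exponentially in $\kappa/2g$ [10].

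Two approaches reach below $g\sim\kappa$. Lörch *et al.* [11] predict limit cycles with a negative WF when $g/\kappa\gtrsim(\kappa/\omega_m)^{0.7}$, where $\omega_m$ is the mechanical frequency. This needs well-resolved sidebands. For unresolved sidebands, Clarke *et al.* [12] obtain transient negativity at $g<\kappa$ with the help of squeezing, while their steady-state witness requires $g/\kappa>3.4$. Both approaches yield particular families of states.

In this paper we show that the Hamiltonian of Ref. [6] can sustain *any* pure state of the MR with fidelity arbitrarily close to one, for *any* values of $g/\kappa$ and $\omega_m/\kappa$. The requirement falls on the mechanical damping rate $\gamma$. As $g\to0$, it is enough that $g^2/\gamma$ grows like a power of $\ln(1/g)$. We use no measurement, feedback, non-classical light or mechanical actuator. Nor do we linearize the interaction, truncate the photon number or drop its counter-rotating terms. To our knowledge, no earlier scheme provides even a single mechanical Fock state under these conditions.

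Several ingredients are known. These are pulsed optomechanical interactions [13], their geometric phase [14], the three-pulse state swap [15], the enhancement of $g$ by mechanical squeezing [12,16], and cubic gates obtained by placing a weak nonlinearity between Gaussian operations [17]. Photonic Fock states from arbitrarily weak Kerr media were proposed in Ref. [18]. What is new is the construction of all the required operations from one coherent input, with error bounds uniform in $g$, and the resulting steady-state theorem.

Section II describes the system and derives a pulse sequence that prepares the MR. Section III treats the steady state and its properties, and Sec. IV concludes.

## II. Description of the system

The MR mode $c$ couples to the cavity modes $a$ and $b$. In the frame of the laser carrier, with $\hbar=1$ and $N=a^\dagger a+b^\dagger b$, the undriven Hamiltonian is [6]

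$$
H_0=\Delta_aa^\dagger a+\Delta_bb^\dagger b+J(a^\dagger b+ab^\dagger)+\omega_mc^\dagger c+gN(c+c^\dagger). \tag{1}
$$

The only control is the envelope $\varepsilon(t)$ of the laser driving cavity $a$. The master equation is

$$
\begin{aligned}
\dot\rho&=\mathcal L_0\rho-i[\varepsilon a^\dagger+\varepsilon^*a,\rho],\\
\mathcal L_0&=-i[H_0,\cdot\,]+\kappa_a\mathcal D[a]+\kappa_b\mathcal D[b]+\gamma(\bar n+1)\mathcal D[c]+\gamma\bar n\mathcal D[c^\dagger],
\end{aligned} \tag{2}
$$

where $\mathcal D[O]\rho=O\rho O^\dagger-\frac12\{O^\dagger O,\rho\}$ and $g,\omega_m,\kappa_a,\kappa_b,\gamma>0$. The case $J=0$ is the ordinary one-cavity system. We write $x=(c+c^\dagger)/\sqrt2$ and $p=i(c^\dagger-c)/\sqrt2$.

Let $\kappa=\min(\kappa_a,\kappa_b)$, and let $\nu$ be the largest of $g,\omega_m,\kappa_a,\kappa_b,|J|,|\Delta_a|,|\Delta_b|$. We define

$$
C=\frac{g^2}{\nu\gamma},\qquad \lambda=\frac{\nu}{g}\,C^{1/3}. \tag{3}
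$$

Thus $C$ is the single-photon cooperativity $4g^2/\kappa_a\gamma$ multiplied by $\kappa_a/4\nu$. We choose units with $\nu=1$. For $C\ge1$,

$$
\frac1{g\lambda}=\gamma\lambda^2=C^{-1/3},\qquad \frac1\lambda\le C^{-1/3},\qquad \frac1g\le\lambda,\qquad\frac1\gamma\le\lambda^3. \tag{4}
$$

The letter $A$ denotes constants that may change from line to line. They depend on $\bar n$, on positive lower bounds for $\kappa/\nu$ and $\omega_m/\nu$, and on the states being considered, but **not on $g$ or $\gamma$**. We always take $C$ larger than such a constant.

**Moments and errors.** For $m=\langle N^2\rangle$ and $n=\langle c^\dagger c\rangle$, Eq. (2) and the Cauchy–Schwarz inequality give

$$
\dot m\le-\kappa m+2|\varepsilon|(2\sqrt m+1)m^{1/4},\qquad
\dot n\le-\gamma(n-\bar n)+2g\sqrt{mn}. \tag{5}
$$

These bounds exclude escape to infinite energy in finite time, so the evolution is a quantum channel and contracts the trace norm. Let $\mathcal L$ be the true generator and $\sigma(t)$ a reference state with finite moments of all orders. Duhamel's formula gives

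$$
\|\rho(t)-\sigma(t)\|_1\le\|\rho(0)-\sigma(0)\|_1+\int_0^t\|\dot\sigma-\mathcal L\sigma\|_1\,dt'. \tag{6}
$$

The errors of successive steps therefore add, and they are evaluated on the reference state only. A Hamiltonian or dissipative term omitted from the reference is bounded by

$$
\|[O,\sigma]\|_1\le2\langle O^2\rangle_\sigma^{1/2},\qquad
\|\mathcal D[O]\sigma\|_1\le2\langle(O^\dagger O)^2\rangle_\sigma^{1/2}. \tag{7}
$$

We say that $\sigma$ has *sizes* $(r_x,r_p,r_a)$ if every monomial of degree at most six in $x/r_x$, $p/r_p$, $a/r_a$, $b$ and their adjoints has an expectation value bounded by $A$. By Eq. (7), an omitted term then costs, per unit time, at most $A$ times its rate times the product of the sizes of its factors. We also use the following consequence of the gentle-measurement lemma, where $\Pi$ projects on the cavity vacuum:

$$
\|\rho-\Pi\otimes\mathrm{Tr}_{ab}\rho\|_1\le3\langle N\rangle^{1/2}. \tag{8}
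$$

**Co-moving frame.** Choose smooth functions $\alpha_a(t)$ (complex) and $f(t)$ (real) of compact support. Starting from zero, solve

$$
\begin{aligned}
\dot\alpha_b&=-z\alpha_b-iJ\alpha_a,\qquad z=\kappa_b/2+i\Delta_b,\\
\dot\zeta&=-(i\omega_m+\gamma/2)\zeta-ig(|\alpha_a|^2+|\alpha_b|^2)+if/\sqrt2,\\
\dot\Theta&=g(\zeta+\zeta^*),
\end{aligned} \tag{9}
$$

and apply the drive

$$
\varepsilon=e^{-i\Theta}\left[i\dot\alpha_a-(\Delta_a-i\kappa_a/2)\alpha_a-J\alpha_b\right]. \tag{10}
$$

Put $\rho=V\rho'V^\dagger$ with $V=e^{-i\Theta N}D_a(\alpha_a)D_b(\alpha_b)D_c(\zeta)$, where the $D$'s are displacements. The phase $\Theta$ cancels the cavity shift caused by $\zeta$. Equations (9) and (10) cancel all linear terms except $fx$. The result is exactly

$$
\dot\rho'=\mathcal L_0\rho'-i\left[x\left(f+(iua^\dagger+ivb^\dagger+\mathrm{H.c.})\right),\rho'\right], \tag{11}
$$

with $iu=\sqrt2g\alpha_a$ and $iv=\sqrt2g\alpha_b$. The functions $u$ and $f$ are arbitrary, while $\dot v=-zv-iJu$ describes leakage into cavity $b$. Note that $f$ is not an external force: it enters the drive only through $\Theta$.

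**Gaussian operations.** Fix a smooth $w\ge0$ on $[0,1]$, vanishing with all derivatives at the ends, with $\int w=1$. A *kick* is the control $u=(\beta/\tau)\,w((t-t_0)/\tau)$ with $\tau=\lambda^{-7}$. During a kick the reference state evolves under this control alone. We bound the effects of $\mathcal L_0$ during kicks, and of the leakage, after the sequence has been built. A kick produces

$$
Q(\beta)=e^{x(\beta a^\dagger-\beta^*a)},\qquad a\to a+\beta x,\quad p\to p-i(\beta a^\dagger-\beta^*a). \tag{12}
$$

A kick in $f$ similarly produces $e^{ilx}$ for any real $l$. The composition law of displacements gives

$$
Q(-\beta')Q(-\beta)Q(\beta')Q(\beta)=e^{2i\,\mathrm{Im}(\beta'\beta^*)x^2}. \tag{13}
$$

Four kicks with $|\beta|=|\beta'|=\sqrt{|k|}/2$ thus make the *lens* $\Lambda(k)=e^{-ikx^2/2}$, whatever the state of the cavities.

Free motion gives $R(\theta)=e^{-i\theta c^\dagger c}$. For $0<s\le1$ and $\theta=\arcsin s$, define

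$$
F_s=\Lambda(\cot\theta)R(\theta)\Lambda(\cot\theta):\qquad(x,p)\to(sp,-x/s). \tag{14}
$$

Indeed, after the first lens and a rotation through $\theta'\le\theta$, the quadratures are

$$
x\,\frac{\sin(\theta-\theta')}{s}+p\sin\theta',\qquad -x\,\frac{\cos(\theta-\theta')}{s}+p\cos\theta', \tag{15}
$$

and the second lens removes the last term at $\theta'=\theta$.

The *expansion* $S=F_1F_{1/\lambda}$ maps $(x,p)$ to $(-\lambda x,-p/\lambda)$. Its inverse is $F_{1/\lambda}F_1$, up to a phase. We use both only with empty cavities, on states of sizes $(1,1,1)$, or $(1/\lambda,\lambda,1)$ for $S$, or $(\lambda,1/\lambda,1)$ for $S^{-1}$. By Eqs. (12) and (15), all sizes then stay at most $\lambda$, and $r_x\le1$ inside the lenses. With empty cavities the true free motion differs from $R$ only by the thermal terms. Each use of $S^{\pm1}$ or $F_1$ therefore costs at most $A\gamma\lambda^2=AC^{-1/3}$.

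We also need $E=F_{1/\lambda^2}$. In terms of $X=\lambda x$ and $P=p/\lambda$, it is the quarter turn $(X,P)\to(P,-X)$. It lasts a time at most $A\lambda^{-2}$ and preserves the sizes $(1/\lambda,\lambda,1)$ throughout.

**Reset.** Let the input be $\Pi\otimes\varrho$, where $\varrho$ has finite moments of all orders and $\langle(c^\dagger c)^3\rangle\le A$. We bring the MR to its ground state in four steps.

1. Apply $S^{-1}$. The sizes become $(1/\lambda,\lambda,1)$.

2. Swap the MR with cavity $a$, whose quadratures we call $q_a,p_a$. Substitution shows that
$$
e^{-iXp_a}e^{iPq_a}e^{-iXp_a}:\quad(X,P,q_a,p_a)\to(-q_a,-p_a,X,P). \tag{16}
$$
Here $e^{-iXp_a}=Q(\lambda/\sqrt2)$ and, up to a phase, $e^{iPq_a}=E^3Q(i\lambda/\sqrt2)E$. Since $E^2$ reverses $x$, we realize each of these three $Q(\beta)$ as $E^2Q(-\beta/2)E^2Q(\beta/2)$. Between kicks the reference keeps only $\omega_mc^\dagger c$. The omitted terms are of order one and act for a time $A\lambda^{-2}$, so they cost $A\lambda^{-2}$. The MR is now in the vacuum of $(X,P)$, uncorrelated with the cavities.

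3. Repeat $E$ until the free time first exceeds $\kappa^{-1}\ln C$. This keeps the MR narrow while the photons leave, and so protects it from their recoil. Between kicks the reference now also keeps the linear Hamiltonian and the losses of the cavities, under which the moments of $N$ do not increase. Only $gN(c+c^\dagger)$ and the thermal terms are omitted. They cost
$$
A(g/\lambda+\gamma\lambda^2)\ln C\le AC^{-1/3}\ln C.
$$
At the end $\langle N\rangle\le A/C$, so by Eq. (8) the cavities can be replaced by vacuum at a cost $AC^{-1/2}$.

4. Apply $S$. The reference state is $\Pi\otimes|0\rangle\langle0|$.

**Cubic gate.** Take the cavities empty and the MR in a fixed state with finite moments of all orders. Apply $S$, then $Q(1)$, wait for a time $t_3$, and apply $Q(-1)$ and $S^{-1}$.

During the wait $a=a_0+x$, where $a_0$ is in its vacuum, and the sizes are $(\lambda,1,\lambda)$. The radiation pressure becomes

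$$
gN(c+c^\dagger)=\sqrt2g\,x^3+\sqrt2g\left[x^2(a_0+a_0^\dagger)+x(a_0^\dagger a_0+b^\dagger b)\right]. \tag{17}
$$

The reference keeps only $\sqrt2gx^3$, which commutes with $Q$. The cavities therefore return exactly to vacuum, and the net operation is

$$
e^{i\chi x^3},\qquad\chi=\sqrt2g\lambda^3t_3\ge0. \tag{18}
$$

For fixed $\chi$, the added momentum $3\sqrt2gt_3x^2$ has size $1/\lambda$, consistent with the sizes used above. The bracket in Eq. (17) has size $\lambda^2$. Every other term of $\mathcal L_0$, including photon loss, is quadratic and has size at most $\lambda^2$. The wait thus costs

$$
A\lambda^2t_3\le A/(g\lambda)=AC^{-1/3}. \tag{19}
$$

This is why $g/\kappa$ drops out. The useful term grows as $g\lambda^3$, and photon loss only as $\kappa\lambda^2$. The expansion is limited by the thermal error $\gamma\lambda^2$ alone, and Eq. (3) balances the two errors.

We call $|\varphi\rangle$ a *circuit state* if it is obtained from $|0\rangle$ by finitely many gates $F_1$, $e^{ilx}$, $\Lambda(k)$ and $e^{i\chi x^3}$. The sequence for $|\varphi\rangle$ consists of the reset, these gates, and one final mechanical period of free motion. It remains to treat the leakage, the classical motion $\zeta$ and the finite length of the kicks.

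**Leakage.** Every kick in $u$ above belongs to a pair with areas $\beta$ and $-\beta$. Let such a pair occupy $[t_1,t_2]$, with nominal control $u_0$. We actually apply $u=e^{-z(t-t_1)}u_0$, and add the contributions of overlapping pairs. The pair then produces

$$
v=-iJe^{-z(t-t_1)}\int_{t_1}^tu_0\,dt', \tag{20}
$$

which vanishes exactly after $t_2$. Since $\int(|u-u_0|+|v|)\,dt\le A|\beta|(t_2-t_1)$, the pair costs at most $A|\beta|(t_2-t_1)r_xr_a$. This is at most $A\lambda^{-2}$ for a swap pair, $A/(g\lambda)$ for a cubic-gate pair, and $A\lambda^3\tau$ for a lens pair.

**Return to the laboratory frame.** So far there are at most $A\lambda^2\ln C\le A\lambda^3$ kicks, each with $|\beta|\le A\lambda$, and $|v|\le A\lambda$ at all times. By Eq. (9), their total contribution $Z$ to $e^{(i\omega_m+\gamma/2)t}\zeta(t)$ obeys $|Z|\le A\lambda^5/(g\tau)$.

To cancel $Z$, we insert one more pair, $Q(-\beta_0)Q(\beta_0)=1$, at a time $t_0$ within the final mechanical period. It leaves the reference state unchanged and adds to $Z$ the amount

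$$
-i\,\frac{\beta_0^2I}{g\tau}\,e^{(i\omega_m+\gamma/2)t_0}. \tag{21}
$$

Here $I$ is independent of $t_0$ and of the real number $\beta_0$, and $I\to\int w^2$ as $\tau\to0$. We choose $t_0$ to match the phase of $-Z$, and $\beta_0\le A\lambda^{5/2}$ to match its modulus. Then $\alpha_a=\alpha_b=\zeta=0$ at the end of the sequence. The remaining factor $e^{-i\Theta N}$ of $V$ does not change the reference state.

**Finite kick length.** During the last pair, $r_x=1$ and $r_p,r_a\le\lambda^{5/2}$. Its leakage and the omission of $\mathcal L_0$ cost $A\lambda^5\tau$. During every other kick all sizes are at most $\lambda$, so $\|\mathcal L_0\sigma\|_1\le A\lambda^3$. All these kicks, together with the lens leakage, cost $A\lambda^6\tau=A/\lambda$. Finally, Eq. (10) gives $|\varepsilon|\le A\lambda^{5/2}/(g\tau^2)\le A\lambda^{18}$.

Adding the errors and using Eq. (4) proves the following.

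**Result 1.** *For every circuit state $|\varphi\rangle$ there is a smooth drive, of duration $t_s\le A\ln C$ and with $|\varepsilon|\le A\lambda^{18}$, under which Eq. (2) takes $\Pi\otimes\varrho$ to a state satisfying*

$$
\big\|\rho(t_s)-\Pi\otimes|\varphi\rangle\langle\varphi|\big\|_1\le\epsilon_1\equiv AC^{-1/3}\ln C. \tag{22}
$$

*This holds for every $\varrho$ with finite moments of all orders. The drive is independent of $\varrho$, and $A$ depends on $\varrho$ only through an upper bound on $\langle(c^\dagger c)^3\rangle$.*

## III. Results and discussions

### A. Preparation of arbitrary steady states of the MR

We first show that circuit states are dense among all pure states. This is the universality of Lloyd and Braunstein [19]. We include a proof because the generators are unbounded, using a squaring argument from quantum control theory [20].

The gates generate a group up to phases, because $F_1^4=1$ and $F_1^2$ reverses the sign of $\chi$. Let $G$ be its strong closure in the unitary group, with phases included. Let $\mathcal V$ be the vector space of real polynomials $h$ such that $e^{ith(x)}\in G$ for all real $t$.

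The space $\mathcal V$ contains $x^3$ and is translation invariant, since $e^{ilp}\in G$. By taking differences, it contains every polynomial whose degree is at most that of one of its members. For $h\in\mathcal V$,

$$
e^{-ih/s}e^{its^2p^2}e^{ih/s}=e^{it(sp+h')^2}\longrightarrow e^{ith'^2}\qquad(s\to0). \tag{23}
$$

The limit is strong, because the generators converge on $C_c^\infty(\mathbb R)$, which is a core for $h'^2$ [21]. Degree $d\ge3$ thus gives degree $2d-2>d$, and $\mathcal V$ contains all real polynomials.

Taylor expansion and dominated convergence now give $e^{it\cos(kx+\phi)}\in G$. Conjugating by $F_1$ and $e^{isp^2}$ gives $e^{it\cos(kx+lp+\phi)}\in G$ for all $k,l,\phi$. The Trotter formula extends this to $e^{iB}$ for every real linear combination $B$ of these cosines. Such combinations form the self-adjoint part of the Weyl algebra, which acts irreducibly. By Kaplansky's density theorem, every bounded self-adjoint operator is a strong limit of uniformly bounded combinations. Hence $G$ contains every unitary, and circuit states are dense.

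Repeating the sequence does not by itself give a steady state near the target. A rare failure could put the MR on a large orbit where the reset no longer works. We remove such orbits by occasionally pausing the drive. A pause needs to last only a time proportional to $\gamma^{-1}\ln\lambda$, whereas failures occur with a probability that falls as a power of $C$.

**Result 2.** *Fix a pure state $|\psi\rangle$ of the MR and $0<\delta<1/4$. There is a constant $C_*$, depending only on $\psi$, $\delta$, $\bar n$ and positive lower bounds for $\kappa/\nu$ and $\omega_m/\nu$, with the following property. If*

$$
\frac{g^2}{\nu\gamma}\ge\max\{C_*,\ \ln^4(\nu/g)\}, \tag{24}
$$

*then there is a smooth periodic drive $\varepsilon(t)$ such that:*

1. *Equation (2) has a unique state with the period of the drive, and every initial state converges to it in trace norm.*
2. *In this steady state, viewed in the frame rotating at $\omega_m$, the MR has fidelity at least $1-\delta$ with $|\psi\rangle$ during at least a fraction $1-\delta$ of the period.*

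*Proof.* Choose a circuit state with $\||\varphi\rangle\langle\varphi|-|\psi\rangle\langle\psi|\|_1\le\delta$. Without a drive, empty cavities stay empty and the MR only rotates and thermalizes. By Eq. (6), $|\varphi\rangle$ then moves a distance at most $A\gamma t$ in the rotating frame, and its moments stay bounded for all $t$.

Fix $\mu>0$ with $2A\mu\le\delta/2$. Let $T$ be a multiple of $2\pi/\omega_m$ with $\mu\le\gamma T\le2\mu$, and set

$$
K_0=\lceil160\,\mu^{-1}\ln\lambda\rceil,\qquad K=\lceil2K_0/\delta\rceil. \tag{25}
$$

The drive has period $(K+K_0)T$. It consists of $K$ copies of the sequence of Result 1, ending at the times $T,2T,\dots,KT$, and is zero otherwise. Each period thus ends with a pause of length $t_p=K_0T$. Let $\Phi$ be the channel for one period and $\rho_{\rm th}=\Pi\otimes\varrho_{\rm th}$ the undriven equilibrium state.

*Effect of the pause.* For any initial state with finite $m$ and $n$, Eqs. (4) and (5) imply that eventually $m\le A\lambda^{72}$ and $n\le A\lambda^{78}$ at all times. Halfway through a pause, Eqs. (5) and (8) then let us replace the cavities by vacuum at a cost $A\lambda^{36}e^{-\kappa t_p/4}$.

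The second half of the pause acts on the MR as a pure loss of transmissivity $e^{-\gamma t_p/2}$, followed by a rotation and random displacements. The loss brings the state within $2\sqrt n\,e^{-\gamma t_p/4}$ of $|0\rangle\langle0|$. It does the same to the invariant state $\varrho_{\rm th}$, with $\bar n$ in place of $n$. Since $\kappa\ge\gamma$ and $\gamma t_p\ge160\ln\lambda$,

$$
\limsup_{j\to\infty}\|\Phi^j\rho-\rho_{\rm th}\|_1\le A\lambda^{39}e^{-\gamma t_p/4}\le\epsilon_0\equiv A/\lambda<1. \tag{26}
$$

States with finite $m$ and $n$ are dense and $\Phi$ is a contraction, so Eq. (26) holds for every $\rho$.

*Convergence.* For two states, $d_j=\|\Phi^j(\rho_1-\rho_2)\|_1$ decreases to a limit $d$. Write $\Phi^j(\rho_1-\rho_2)=\frac12d_j(\rho_+-\rho_-)$ with states $\rho_\pm$. Applying Eq. (26) to $\rho_\pm$ gives $d\le\epsilon_0d_j$. Letting $j\to\infty$ gives $d=0$.

An orbit $\Phi^j\rho$ of bounded energy has a trace-norm limit point $\rho_*$. This point is invariant because $\|\Phi^j(\Phi\rho-\rho)\|_1\to0$. Every state therefore converges to $\rho_*$, which proves the first claim. Moreover, $\|\rho_*-\rho_{\rm th}\|_1\le\epsilon_0$.

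*Fidelity.* Start a period in $\rho_*$. The reference input of the first sequence is $\rho_{\rm th}$, and that of each later sequence is a partly thermalized $|\varphi\rangle$ with empty cavities. Result 1 applies to all these inputs with the same constant. By induction, the state at time $jT$ is within $\epsilon_0+j\epsilon_1$ of $\Pi\otimes|\varphi\rangle\langle\varphi|$ for $1\le j\le K$.

Equation (24) gives $\ln\lambda\le C^{1/4}+\frac13\ln C$. With a constant $A_\delta$ that also depends on $\delta$,

$$
\epsilon_0+K\epsilon_1\le A_\delta\,(C^{1/4}+\ln C)\,C^{-1/3}\ln C. \tag{27}
$$

This is at most $\delta/2$ when $C_*$ is large enough. On each interval $[jT,(j+1)T-t_s]$ with $1\le j\le K$, the MR is then within $\delta/2+2A\mu+\delta\le2\delta$ of $|\psi\rangle\langle\psi|$ in the rotating frame. Its fidelity is therefore at least $1-\delta$.

The rest of the period is a fraction at most $K_0/K+t_s/T$. The first term is at most $\delta/2$. The second is at most $A\ln C/(\mu C)$, which is below $\delta/2$ for large $C_*$. $\square$

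### B. Wigner function and non-Gaussianity of the MR

Let $\bar\varrho$ be the steady state of the MR averaged over one period in the rotating frame. Result 2 gives $\langle\psi|\bar\varrho|\psi\rangle\ge1-2\delta$. For a Fock target the rotating frame is immaterial. If the time origin of the drive is chosen uniformly at random, the ensemble is then strictly stationary and has this fidelity at every instant.

The WF is $W(\xi)=\frac2\pi\mathrm{Tr}[\varrho D_c(\xi)(-1)^{c^\dagger c}D_c^\dagger(\xi)]$. Because the parity has unit norm,

$$
\sup_\xi|W_{\bar\varrho}(\xi)-W_\psi(\xi)|\le\frac4\pi\sqrt{2\delta}. \tag{28}
$$

The steady WF thus reproduces that of any Fock, cat or cubic-phase state uniformly in phase space. For an odd Fock state, the probability of odd parity is at least $1-2\delta$, so

$$
W_{\bar\varrho}(0)\le-\frac2\pi(1-4\delta). \tag{29}
$$

This tends to $-2/\pi$, the lowest value that any WF can take.

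Reference [6] evaluates the entropic non-Gaussianity $\mathcal N=\mathrm{Tr}[\varrho(\ln\varrho-\ln\varrho_G)]$, where $\varrho_G$ is the Gaussian state with the same first and second moments [22]. A Gaussian state has odd parity with probability at most $1/2$. Relative entropy cannot increase under a parity measurement, so for an odd Fock target

$$
\mathcal N[\bar\varrho]\ge\ln2+2\delta\ln(2\delta)+(1-2\delta)\ln(1-2\delta). \tag{30}
$$

For $\delta=0.01$ these bounds give $W_{\bar\varrho}(0)<-0.61$ and $\mathcal N>0.59$. The states of Ref. [6] have a positive WF and $\mathcal N$ between $0.15$ and $0.23$.

### C. Phonon statistics and limitations

For the target $|j\rangle$ the phonon distribution has $P_j\ge1-2\delta$. For $j=1$,

$$
\frac{2P_0P_2}{P_1^2}\le\frac{2\delta^2}{(1-2\delta)^2}, \tag{31}
$$

whereas this ratio is at least one for every mixture of coherent states [23]. We make no claim about $g^{(2)}(0)$. It is sensitive to rare, highly excited components, which a trace-norm bound does not control.

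The results are statements of principle about Eq. (2), and they have three further limitations.

1. The drive is strong and pulsed, unlike the weak continuous drive of Ref. [6]. The steady state is periodic and may be far from the target for a fraction $\delta$ of the time.
2. The amplitude, the bandwidth and the classical excursion $\zeta$ grow polynomially in $\lambda$. We have not optimized the exponents. As they stand, they exceed the range in which Eq. (2) describes existing devices.
3. We have not evaluated $C_*$ or bounded the circuit length for a general target. Whether a large cooperativity is also necessary remains open.

## IV. Conclusions

We have shown that one coherent input to a three-mode optomechanical system can prepare and sustain any pure state of the MR with arbitrarily high fidelity. The error in preparing a circuit state is at most $AC^{-1/3}\ln C$, uniformly in the single-photon coupling. Under Eq. (24), a periodic repetition gives a unique and globally attracting steady state that stays close to the target for almost all of its period. The same holds for the ordinary one-cavity system. Within the standard master equation, neither single-photon strong coupling nor resolved sidebands is therefore needed for mechanical Fock states or for maximal Wigner negativity. Both can be replaced by a high mechanical quality factor and a sufficiently strong drive.
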